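\documentclass[12pt,reqno]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\PG}{\textup{PG}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{On Cameron--Liebler Line Classes of $\PG(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that every Cameron--Liebler line class of $\PG(4,q)$ is trivial when $q\le 13$. It follows that the conjecture of Filmus and Ihringer on Boolean degree one functions on Grassmann graphs holds over these fields in all dimensions $n\ge5$. The cases $q=7,8,9,11,13$ are new.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, let $V$ be an $n$-dimensional vector space over $\F_q$, and let $2\le k\le n-2$. Put $\theta_i=(q^{i+1}-1)/(q-1)$. The vertices of the Grassmann graph $J_q(n,k)$ are the $k$-dimensional subspaces of $V$. A function $f$ from these subspaces to $\{0,1\}$ is a \emph{Boolean degree one function} if there is a real function $w$ on the points of $\PG(V)$ such that
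\[
f(U)=\sum_{P\in U}w(P)\quad\text{for all }U.
\]
The incidence matrix of points and $k$-dimensional subspaces has full rank, so $w$ is unique. We call it the \emph{weight} of $f$, and we write $w(U)=\sum_{P\in U}w(P)$ for a subspace $U$ of any dimension. When $k=2$, the lines on which $f=1$ form a \emph{Cameron--Liebler line class} of $\PG(n-1,q)$.

There are some obvious examples: the zero function, the indicator of the subspaces through a point $P$, the indicator of the subspaces in a hyperplane $H$, and the sum of the last two when $P\notin H$. These functions and their complements $1-f$ are called \emph{trivial}. The main problem is to decide for which $n$, $k$ and $q$ there are other examples. Filmus and Ihringer \cite{FI} conjectured that there are none when $n\ge5$.

We briefly review what is known. We start with $n=4$. Cameron and Liebler \cite{CL} expected all line classes of $\PG(3,q)$ to be trivial. This was disproved by Drudge \cite{Dr99}, and several infinite families of nontrivial classes are now known, cf. \cite{BD,FMRXZ,XYZ1}. Necessary conditions on their parameters are given in \cite{GMe,XYZ2}. Next we consider $n\ge5$. Ihringer \cite{Ih} proved the conjecture when $|n-2k|$ is sufficiently large in terms of $q$; see also \cite{Fil}. Restrictions on the size of a nontrivial example can be found in \cite{BDD,DMS}. To our knowledge, the full conjecture has been proved only for $q\le5$. For lines this is due to Drudge \cite{Dr98} when $q=2,3$, to Gavrilyuk and Mogilnykh \cite{GMo} when $q=4$, and to Gavrilyuk and Matkin \cite{GMa,Mat} when $q=5$. Filmus and Ihringer \cite{FI} extended these results to all $k$. The proofs rest on the classification of the line classes of $\PG(3,q)$, which is not available for any $q\ge7$.

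In this paper, we prove the conjecture for $q=7,8,9,11,13$, and hence for all $q\le13$ (Theorem~\ref{main}). We do not settle it for larger $q$. It suffices to treat the lines of $\PG(4,q)$, and we do so without classifying the line classes of $\PG(3,q)$ and without a computer. Our starting point is the following identity.

\begin{lemma}\label{basic}
Let $\cL$ be a Cameron--Liebler line class with weight $w$, and let $U$ be a subspace of vector dimension $m\ge2$. Then $U$ contains exactly $\theta_{m-2}w(U)$ lines of $\cL$, and
\begin{equation}\label{square}
w(U)^2+(\theta_{m-2}-1)\sum_{P\in U}w(P)^2=\theta_{m-2}\,w(U).
\end{equation}
\end{lemma}

\begin{proof}
Each point of $U$ is on $\theta_{m-2}$ lines of $U$, and two points are on one line. Thus the two sides of \eqref{square} are the sums of $f^2$ and of $f$ over the lines of $U$.
\end{proof}

A line class of $\PG(4,q)$ induces a line class in each solid. Using \eqref{square}, we show that the parameters of the $q+1$ solids through a plane satisfy a linear and a quadratic equation. The quadratic equation is a counterpart of the pattern identity of Gavrilyuk and Mogilnykh \cite{GMo}. Together with the modular equality of Gavrilyuk and Metsch \cite{GMe}, these equations have very few solutions, while a variance computation shows that solutions in certain ranges must occur. For $q=9$ some configurations survive, and we exclude them by a degree argument over $\F_3$.

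The paper is organized as follows. Section 2 collects the known results that we need, the reduction to $\PG(4,q)$, and a lemma on ternary functions. In Section 3, we derive the equations for arbitrary $q$ and then solve them for $q\le13$. Section 4 contains some closing remarks.

\section{Preliminaries}

Let $\cL$ be a Cameron--Liebler line class of $\PG(3,q)$. Every spread contains the same number $x$ of lines of $\cL$, namely the total weight of the points. The integer $x$ is the \emph{parameter} of $\cL$, and $0\le x\le q^2+1$.

\begin{thm}[\cite{CL,Pen}]\label{small}
A Cameron--Liebler line class of $\PG(3,q)$ with parameter $x\le2$ or $x\ge q^2-1$ is trivial.
\end{thm}

\begin{thm}[\cite{GMe}]\label{modular}
Let $\cL$ be a Cameron--Liebler line class of $\PG(3,q)$ with parameter $x$. If a plane contains exactly $\ell$ lines of $\cL$, then
\[
\binom x2+\ell(\ell-x)\equiv0\pmod{q+1}.
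\]
\end{thm}

Triviality can be tested on hyperplanes. Reductions of this kind appear in \cite{Dr98,FI}, and the argument with weights is close to the one in \cite[Section 3]{Fil}. We include a proof of the form that we need.

\begin{lemma}\label{local}
Let $2\le k\le n-3$, and let $f$ be a Boolean degree one function on $J_q(n,k)$. If the restriction of $f$ to every hyperplane is trivial, then $f$ is trivial.
\end{lemma}

\begin{proof}
Put $\eta=q^{1-k}$, and let $G$ be a hyperplane. By the uniqueness of weights, $w|_G$ is one of
\begin{equation}\label{four}
0,\qquad 1_{\{P\}},\qquad \eta\,1_{G\setminus H},\qquad \eta\,1_{G\setminus H}-1_{\{P\}}\quad(P\notin H),
\end{equation}
where $H$ is a hyperplane of $G$, or it is $1/\theta_{k-1}$ minus one of these. All its values lie in $\Z[1/p]$ in the first case, and none does in the second. Any two points lie in a common hyperplane. So, after complementing $f$ if necessary, $w|_G$ is in the list \eqref{four} for every $G$.

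If $w(P)=1$ for some $P$, then $w=1_{\{P\}}$. Otherwise the zero set of $w$ meets each $G$ in $G$ or in a hyperplane of $G$. It is therefore a subspace that meets every line, so it is the whole space or a hyperplane $H$. Outside $H$ the values of $w$ are $\eta$ and $\eta-1$, and the latter occurs at most once. In every case $f$ is trivial.
\end{proof}

For $q=9$ we use the description of the dual of the code spanned by the lines of a projective space. It goes back to Delsarte \cite{Del}, and it can be read off from the submodule lattice determined by Bardoe and Sin \cite{BS}.

\begin{thm}[\cite{Del,BS}]\label{code}
The $\F_q$-valued functions on the points of $\PG(n-1,q)$ that sum to zero on every line are spanned by the functions $A^{p^i}$, where $i\ge0$ and $A$ is a form of degree $q-1$.
\end{thm}

\begin{lemma}\label{ternary}
Let $g$ be an $\F_3$-valued function on the points of $\PG(4,9)$ that sums to zero on every line.
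\begin{enumerate}
\item[(i)] The number of points at which $g\ne0$ is divisible by $3$.
\item[(ii)] If $g$ has exactly one zero $P_0$, then $g$ is constant on $L\setminus\{P_0\}$ for some line $L$ through $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $g$ as a function of $u\in\F_9^5$ with $g(0)=0$, and we write $\bar t=t^3$. Every function on $\F_9^5$ is a unique linear combination of \emph{reduced} monomials in $u_1,\dots,u_5,\bar u_1,\dots,\bar u_5$, that is, monomials with all exponents at most $2$. Degrees and bidegrees refer to these ten symbols. A product is reduced by the rules $u_i^3=\bar u_i$ and $\bar u_i^3=u_i$, each of which lowers the degree by $2$.

Since $g=(g+\bar g)/2$, Theorem~\ref{code} gives $g=A+\bar A$ for a form $A$ of degree $8$ over $\F_9$. In reduced form,
\[
A=A_{8,0}+A_{5,1}+A_{2,2},
\]
where $A_{i,j}$ has bidegree $(i,j)$. Thus $g^2$ has degree at most $16$. The only reduced monomial with nonzero sum over $\F_9^5$ has degree $20$. Hence $\sum_u g(u)^2=0$, which proves (i).

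For (ii), take $P_0=\langle(0,0,0,0,1)\rangle$. Then
\[
g^2=1-\prod_{i=1}^4(1-u_i^2\bar u_i^2).
\]
The part of $g^2$ of bidegree $(8,8)$ is $2A_{8,0}\overline{A_{8,0}}$. It follows that $A_{8,0}$ is a nonzero multiple of $(u_1u_2u_3u_4)^2$. The part of bidegree $(9,5)$ is zero. It consists of those monomials of $2A_{8,0}\overline{A_{5,1}}$ that need no reduction, and these come exactly from the terms of $\overline{A_{5,1}}$ containing $u_5$. So $\overline{A_{5,1}}$ does not involve $u_5$, and $A_{5,1}$ does not involve $\bar u_5$. Consequently every monomial of $g$ divisible by $u_5\bar u_5$ has bidegree $(2,2)$.

For $v\in\F_9^4$ and $t\in\F_9$, write $g(v,t)=\sum_{i,j=0}^2c_{ij}(v)t^i\bar t^{\,j}$. By the above, $c_{22}$ is a constant, $c_{12}=\overline{c_{21}}$ is a linear form, and $c_{11}$ is a Hermitian form. The sum of $g$ on a line through $P_0$ is $-c_{22}$, so $c_{22}=0$. The kernel of $c_{12}$ has dimension at least $3$, so it contains a vector $v\ne0$ with $c_{11}(v)=0$. For this $v$,
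\[
g(v,t)=c_{00}+c_{10}t+c_{20}t^2+\overline{c_{10}t}+\overline{c_{20}t^2}.
\]
The coefficient of $t^2\bar t^{\,2}$ in $g(v,t)^2=1$ is $2c_{20}\overline{c_{20}}$, so $c_{20}=0$. Now $t\mapsto g(v,t)$ is an $\F_3$-affine function without zeros, and hence it is constant.
\end{proof}

\section{Line classes of $\PG(4,q)$ via their parameters in solids}

In this section, $V=\F_q^5$ and $\cL$ is a Cameron--Liebler line class of $\PG(V)$ with indicator $f$ and weight $w$. The class induced in a solid $\Sigma$ has parameter $x(\Sigma)=w(\Sigma)$. We put $X=w(V)$ and $T(y)=y(y-1)/2$. The proportion of lines that belong to $\cL$ is $\delta=(q+1)X/\theta_4$. We often use the fact that a solid contains $\theta_3$ planes and shares exactly one of them with each other solid.

\begin{lemma}\label{profile}
There are integers $b,c,d,r$ with $0\le d<\theta_2$ and $d(d+1)=2r\theta_2$, and an integer $h(\pi)$ for each plane $\pi$, such that
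\begin{equation}\label{index}
\theta_2w(\pi)-X=d+\theta_2h(\pi),\qquad (q+1)w(\pi)=b+(q+1)h(\pi).
\end{equation}
Put $y(\Sigma)=x(\Sigma)-b$. Then, for every plane $\pi$ and every solid $\Sigma$,
\begin{align}
\sum_{\Sigma\supset\pi}y(\Sigma)&=q\,h(\pi)-d,\label{lin}\\
\sum_{\Sigma\supset\pi}T(y(\Sigma))&=(q+1)\bigl(q\,T(h(\pi))+r\bigr),\label{quad}\\
T(y(\Sigma))&\equiv c\equiv-T(b)\pmod{q+1}.\label{cong}
\end{align}
Moreover, if $0<d<q^2+q$, then $h(\pi)\neq0$ for all $\pi$.
\end{lemma}

\begin{proof}
Fix $\pi$, and write $W=w(\pi)$, $D=\theta_2W-X$ and $s(U)=\sum_{P\in U}w(P)^2$. All sums below are over the $q+1$ solids containing $\pi$. We have
\[
\sum x=X+qW,\qquad \sum s(\Sigma)=s(V)+q\,s(\pi).
\]
Substituting \eqref{square} for $m=3,4,5$ into the second equation gives
\[
\theta_2(X+qW)-\sum x^2=\frac{(q+1)(\theta_3X-X^2)}{\theta_2}+q(q+1)\bigl((q+1)W-W^2\bigr).
\]
Since $(q+1)^2-\theta_2=q$ and $\theta_2^2-(q+1)\theta_3=q^2$, this is equivalent to
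\begin{equation}\label{key}
(q+1)\sum x^2-\Bigl(\sum x\Bigr)^2=\frac{q}{\theta_2}\,D\,(D-q^2-q).
\end{equation}

The plane $\pi$ contains $\ell=(q+1)W$ lines of $\cL$, so $D=(q+1)\ell-\sum x$ is an integer. By \eqref{key}, $\theta_2$ divides $D(D+1)$. For $P\in\pi$, the number of lines of $\cL$ through $P$ in $\pi$ is $qw(P)+W$. Any two planes meet, so their weights differ by an integer. Hence the residue $d$ of $D$ modulo $\theta_2$ does not depend on $\pi$. Writing $D=d+\theta_2h$, we see that $b=\ell-(q+1)h$ does not depend on $\pi$ either. As $\theta_2$ is odd, $d(d+1)=2r\theta_2$ for an integer $r$. This proves \eqref{index}.

Equation \eqref{lin} follows from $\sum x=(q+1)\ell-D$. The left side of \eqref{key} is unchanged when $x$ is replaced by $y$. Inserting \eqref{lin} and $D=d+\theta_2h$, we obtain
\[
\sum y^2=q(q+1)h^2-q^2h+2r(q+1)-d,
\]
and \eqref{quad} follows. Since $\ell\equiv b\pmod{q+1}$ and $T(x)+b(b-x)=T(x-b)+T(b)$, Theorem~\ref{modular} gives \eqref{cong}. Finally, the left side of \eqref{key} is nonnegative, so $D$ is not strictly between $0$ and $q^2+q$.
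\end{proof}

We call $h(\pi)$ the \emph{index} of $\pi$ and $y(\Sigma)$ the \emph{label} of $\Sigma$. Complementing $\cL$ replaces $D$ by $q^2+q-D$, and hence $d$ by $\theta_2-1-d$. We may therefore assume from now on that $0\le d<\theta_2/2$. We write $\E$ for the average over all planes.

\begin{lemma}\label{global}
The index has mean $\mu=(\delta q(q+1)-d)/\theta_2$ and variance $q\delta(1-\delta)$, and
\begin{equation}\label{total}
\sum_\Sigma T(y(\Sigma))=\theta_4\bigl(q\,\E\,T(h)+r\bigr).
\end{equation}
If $d=0$, then $0\le b\le q^2$ and
\begin{equation}\label{total0}
\E\,h(h-1)=\frac{qb(q^2-b)}{\theta_4},\qquad \sum_\Sigma T(y(\Sigma))=\frac{q^2b(q^2-b)}2.
\end{equation}
If $q\le13$, then some plane has index $-1$, $0$ or $1$.
\end{lemma}

\begin{proof}
There are $\theta_4(q^2+1)$ planes. A point is in $\theta_2(q^2+1)$ of them, and two points are in $\theta_2$ of them. Using \eqref{square} with $m=5$, we get
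\[
\E\,w(\pi)=\frac{\delta\theta_2}{q+1},\qquad \E\,w(\pi)^2=q\delta+\frac{\delta^2\theta_4}{(q+1)^2}.
\]
The mean and variance of $h$ follow from \eqref{index} and $\theta_2^2-\theta_4=q(q+1)^2$. Averaging \eqref{quad} gives \eqref{total}.

If $d=0$, then \eqref{index} gives $\delta=\theta_2b/\theta_4$. As $\theta_4<(q^2+1)\theta_2$, we have $0\le b\le q^2$. Substituting into $\E\,h(h-1)=q\delta(1-\delta)+\mu(\mu-1)$ gives \eqref{total0}.

Finally, $-1/2<\mu\le\delta$. So for $q\le13$ we have
\[
\E\,h^2\le13\delta(1-\delta)+\max\{1/4,\delta^2\}<4.\qedhere
\]
\end{proof}

The same computation inside one solid gives a criterion that involves only its label.

\begin{lemma}\label{window}
Let $\Sigma$ be a solid with label $y$, and let $\alpha<\beta$ be integers. Suppose that
\[
\bigl(2y-1-(\alpha+\beta-1)(q+1)\bigr)^2<R_q(\beta-\alpha),
\]
where
\[
R_q(t)=(q^2+1)\left(\frac{t^2(q+1)^2}{\theta_2}-q\right).
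\]
Then $\Sigma$ contains a plane whose index is strictly between $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Put $x=x(\Sigma)$ and $\varepsilon=x/(q^2+1)$. Over the planes of $\Sigma$, the average of $w(\pi)$ is $\theta_2x/\theta_3$. By \eqref{square} with $m=4$, the average of $w(\pi)^2$ is $\theta_2x(x+q)/((q+1)\theta_3)$. So on these planes the index has mean $(y+q\varepsilon)/(q+1)$ and variance $q\theta_2\varepsilon(1-\varepsilon)/(q+1)^2$.

Put $A=y-\alpha(q+1)$ and $B=y-\beta(q+1)$. Then $(q+1)^2$ times the average of $(h-\alpha)(h-\beta)$ equals
\[
AB+q(\theta_2+A+B)\varepsilon-q(q^2+1)\varepsilon^2\le AB+\frac{q(\theta_2+A+B)^2}{4(q^2+1)}.
\]
The right side equals
\[
\frac{\theta_2}{4(q^2+1)}\bigl((A+B+q)^2-R_q(\beta-\alpha)\bigr),
\]
which is negative by hypothesis.
\end{proof}

We will use the following values:
\begin{gather*}
R_7(3)>155,\qquad R_9(5)>1514,\qquad R_9(6)>2505,\qquad R_9(7)>3677,\\
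R_{11}(4)>771,\qquad R_{13}(4)>703,\qquad R_{13}(5)>2341.
\end{gather*}
The next lemma recognizes the trivial classes.

\begin{lemma}\label{trivial}
Suppose that $q\le13$, that $d=0$, and that no plane has index $-1$ or $2$. Then $\cL$ is trivial.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of solids whose label is not $0$ or $1$. If $\mathcal S$ is empty, then $b\in\{0,q^2\}$ by \eqref{total0}, and $\cL$ is trivial by Theorem~\ref{small} and Lemma~\ref{local}. Otherwise choose $\Sigma_0\in\mathcal S$, with label $y_0$, such that $T(y_0)$ is minimal.

Suppose first that every plane of $\Sigma_0$ lies in another member of $\mathcal S$. Such a plane has $T(h)\ge3$. By \eqref{quad}, the sum of $T(y)$ over the other $q$ solids containing it is at least
\[
\max\{T(y_0),\,3q(q+1)-T(y_0)\}\ge \tfrac32q(q+1).
\]
Then \eqref{total0} gives $\frac32q(q+1)\theta_3\le q^6/8$, that is, $12(q+1)\theta_3\le q^5$. This is false for $q\le13$.

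Hence some plane of $\Sigma_0$ lies in $i$ solids with label $1$ and $q-i$ solids with label $0$. Let $h$ be its index, so that $h\ne0,1$. Equations \eqref{lin} and \eqref{quad} give
\[
y_0=qh-i,\qquad i(i+1)=qh(h+2i-q).
\]
As $q$ is a prime power, $i\in\{0,q-1,q\}$. The corresponding values of $y_0$ are $q^2$, $1-q^2$ and $-q^2-2q$. Since $0\le b+y_0\le q^2+1$ and $0\le b\le q^2$, either $y_0=q^2$ and $b\le1$, or $y_0=1-q^2$ and $b\ge q^2-1$. In both cases $T(y_0)=q^2(q^2-1)/2$, so \eqref{total0} forces $\mathcal S=\{\Sigma_0\}$. Now every solid has parameter at most $2$ or at least $q^2-1$, and we apply Theorem~\ref{small} and Lemma~\ref{local} again.
\end{proof}

We now consider the individual fields. The condition $d(d+1)=2r\theta_2$ leaves $(d,r)=(0,0)$ for every $q$, and one further pair for $q=7,9,11,13$, namely
\[
(d,r)=(18,3),\ (13,1),\ (56,12),\ (60,10),
\]
respectively. There is no further pair for $q=8$.

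\begin{prop}\label{q78}
If $q=7$ or $8$, then $\cL$ is trivial.
\end{prop}

\begin{proof}
Let $d=0$. By \eqref{total0}, $\E\,h(h-1)<q/4\le2$. So some plane has index $0$ or $1$, and \eqref{quad} shows that we may take $c=0$. By Lemma~\ref{trivial}, it suffices to exclude the indices $-1$ and $2$. For these, $\sum T(y)=q(q+1)$ and $\sum y\in\{-q,2q\}$. If $q=7$, the least positive triangular number divisible by $8$ is $120>56$. If $q=8$, the possible values of $T(y)$ are $0$, $36$ and $45$. Then two labels lie in $\{-8,9\}$ and seven lie in $\{0,1\}$, so $\sum y\notin\{-8,16\}$.

Let $q=7$ and $d=18$. There is no plane of index $0$. The pair $(\sum y,\sum T(y))$ equals $(-25,80)$ for index $-1$ and $(-11,24)$ for index $1$. Eight triangular numbers that are congruent modulo $8$ have sum $80$ only if all equal $10$, and have sum $24$ only if all equal $3$. In the first case all labels lie in $\{-4,5\}$, so $\sum y\equiv4\pmod9$. This excludes index $-1$. By Lemma~\ref{global}, some plane has index $1$, and its labels lie in $\{-2,3\}$ and include $-2$. Lemma~\ref{window} with $y=-2$ and $(\alpha,\beta)=(-2,1)$ now gives a plane of index $-1$ or $0$, a contradiction.
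\end{proof}

For the remaining fields we need some bookkeeping. By \eqref{cong}, both $c$ and $-c$ are triangular numbers modulo $q+1$. Let $e$ be the least triangular number congruent to $c$, and define the \emph{level} of a solid by $j=(T(y)-e)/(q+1)$. Then \eqref{quad} becomes
\begin{equation}\label{level}
\sum_{\Sigma\supset\pi}j(\Sigma)=q\,T(h(\pi))+r-e.
\end{equation}
Each level corresponds to two labels, $-a$ and $a+1$ with $a\ge0$. Table~\ref{levels} lists all possible $c$ and the initial levels.

The \emph{pattern} of a plane is the multiset of levels of the solids containing it; we write multiplicities as exponents. For a given pattern, $\sum y$ is least when every label is nonpositive. Replacing a label $-a$ by $a+1$ increases the sum by $2a+1$.

\begin{table}[!htbp]
\caption{Levels $j$, each followed by its nonpositive label}\label{levels}
\begin{center}\small
\begin{tabular}{|c|c|c|l|c|}
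\hline
$q$&$c$&$e$&initial levels&next level\\
\hline
9&0&0&$0\,(0)$, $1\,(-4)$, $12\,(-15)$, $19\,(-19)$, $21\,(-20)$,&\\
&&&$30\,(-24)$, $63\,(-35)$, $78\,(-39)$, $82\,(-40)$, $99\,(-44)$&154\\
9&5&15&not needed&\\
\hline
11&0&0&$0\,(0)$, $3\,(-8)$, $10\,(-15)$, $23\,(-23)$&25\\
11&3&3&$0\,(-2)$, $1\,(-5)$, $14\,(-18)$, $19\,(-21)$&29\\
11&6&6&$0\,(-3)$, $5\,(-11)$, $6\,(-12)$, $17\,(-20)$, $31\,(-27)$&52\\
11&9&21&$0\,(-6)$, $2\,(-9)$&7\\
\hline
13&0&0&$0\,(0)$, $2\,(-7)$, $15\,(-20)$&27\\
13&1&1&$0\,(-1)$, $1\,(-5)$, $18\,(-22)$, $25\,(-26)$, $31\,(-29)$, $40\,(-33)$&91\\
13&6&6&$0\,(-3)$&21\\
13&7&21&$0\,(-6)$&5\\
13&8&36&not needed&\\
13&13&55&not needed&\\
\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{excluded} lists some cases that cannot occur. For each $(q,d,c,h)$ it gives all patterns allowed by \eqref{level}, the least value of $\sum y$, and the value required by \eqref{lin}. In every row, either the least value is too large, or the difference is not a sum of the available increments $2a+1$.

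\begin{table}[!htbp]
\caption{Excluded patterns. In the rows marked $*$, only patterns containing level $6$ are listed.}\label{excluded}
\begin{center}\small
\begin{tabular}{|c|c|c|c|l|c|c|l|}
\hline
$q$&$d$&$c$&$h$&pattern&least&required&increments\\
\hline
11&0&6&$-1$&$5,0^{11}$&$-44$&$-11$&$7,23$\\
\hline
11&56&0&$1$&$3^4,0^8$&$-32$&$-45$&\\
11&56&0&$-1$&$23,0^{11}$&$-23$&$-67$&\\
11&56&0&$-1$&$10^2,3,0^9$&$-38$&$-67$&\\
11&56&3&$1$&$1^9,0^3$&$-51$&$-45$&$5,11$\\
11&56&3&$-1$&$19,1,0^{10}$&$-46$&$-67$&\\
11&56&3&$-1$&$14,1^6,0^5$&$-58$&$-67$&\\
11&56&6&$-1$&$17,0^{11}$&$-53$&$-67$&\\
11&56&6&$-1$&$6^2,5,0^9$&$-62$&$-67$&\\
11&56&6&$-2^*$&$17,6^2,5^2,0^7$&$-87$&$-78$&$7,23,25,41$\\
11&56&6&$-2^*$&$6^4,5^3,0^5$&$-96$&$-78$&$7,23,25$\\
11&56&9&$-1$&$2,0^{11}$&$-75$&$-67$&$13,19$\\
\hline
13&0&1&$-1$&$1^{12},0^2$&$-62$&$-13$&$3$ (at most twice), $11$\\
\hline
13&60&0&$1$&$2^5,0^9$&$-35$&$-47$&\\
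13&60&0&$-1$&$15,2^4,0^9$&$-48$&$-73$&\\
13&60&1&$-1$&$18,1^4,0^9$&$-51$&$-73$&\\
13&60&1&$-2$&$40,1^8,0^5$&$-78$&$-86$&\\
13&60&1&$-2$&$25,18,1^5,0^7$&$-80$&$-86$&\\
13&60&1&$-2$&$18^2,1^{12}$&$-104$&$-86$&$11,45$\\
\hline
\end{tabular}
\end{center}
\end{table}

\begin{prop}\label{q1113}
If $q=11$ or $13$, then $\cL$ is trivial.
\end{prop}

\begin{proof}
If $d=c=0$, then $q$ is not a sum of levels. So no plane has index $-1$ or $2$, and Lemma~\ref{trivial} applies.

Suppose that $(d,c)\ne(0,0)$. By Lemma~\ref{global}, some plane has index $h\in\{-1,0,1\}$. If $d=0$, then $h=-1$, since $e>0$. If $d>0$, then $h=\pm1$. We discard the cases in which the right side of \eqref{level} is not a sum of levels, and those in Table~\ref{excluded}. Three cases remain.

\begin{enumerate}
\item[(A)] $(q,d,c,h)=(11,56,6,1)$. The pattern is $6,0^{11}$, and $\sum y=-45$ forces the label $-12$. By Lemma~\ref{window} with $(\alpha,\beta)=(-3,1)$, a solid with this label contains a plane of index $-2$, $-1$ or $0$. Its pattern contains level $6$. Index $0$ does not occur, and the other two are excluded by Table~\ref{excluded}.

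\item[(B)] $(q,d,c,h)=(13,60,1,1)$. The pattern is $1^9,0^5$, and $\sum y=-47$ forces the label $-5$. No plane has index $-2$, $-1$ or $0$. So Lemma~\ref{window} with $(\alpha,\beta)=(-3,1)$ shows that the labels $-22,-26,-29,-33$ do not occur. The same lemma with $y=-5$ and $(\alpha,\beta)=(-4,1)$ gives a plane of index $-3$. Its levels sum to $87<91$, so all its labels are at least $-5$. Then $\sum y\ge-70$, whereas \eqref{lin} requires $\sum y=-99$.

\item[(C)] $(q,d,c,h)=(11,0,3,-1)$. The pattern is $1^8,0^4$, so both levels $0$ and $1$ occur. Here $\theta_3=1464$ and $\theta_4=16105$. By \eqref{total0}, the sum $J$ of the levels of all solids satisfies
\[
J\le\frac1{12}\left(\frac{121\cdot3660}2-3\cdot16105\right)<14427.
\]
The level sum of a plane is $8$ or at least $30$. A solid of level $14$ or $19$ would therefore give $J\ge11\cdot1464$, which is too large.

Let $N_1$ solids have level $1$, and let $N_2$ solids have level at least $29$. A plane lying in none of the latter has pattern $1^8,0^4$. Counting over the planes of a solid of level $0$, and then over those of a solid of level $1$, we obtain
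\[
N_1\ge8(1464-N_2),\qquad N_1-1\le7\cdot1464+3N_2.
\]
Hence $N_2\ge133$, and $J\ge N_1+29N_2\ge11712+21\cdot133=14505$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{q9}
If $q=9$, then $\cL$ is trivial.
\end{prop}

\begin{proof}
Here $\theta_3=820$ and $\theta_4=7381$. For a plane of index $-1$, $0$ or $1$, the right side of \eqref{level} is at most $10-e$. So $c=e=0$ by Lemma~\ref{global}. Call a solid \emph{large} if its level is at least $12$, and let $J$ be the sum of the levels of all solids. Note that both labels of level $1$ are congruent to $5$ modulo $9$. We will apply Lemma~\ref{ternary} in the dual space, whose points and lines are the solids and planes of $\PG(V)$, and once in $\PG(V)$ itself.

\medskip\noindent
(A) \emph{The case $d=13$.} A plane of index $h$ has $\sum j=9T(h)+1$ and $\sum y=9h-13\equiv5\pmod9$. A plane with $-1\le h\le2$ lies in no large solid. So level $12$ does not occur, by Lemma~\ref{window} with $(\alpha,\beta)=(-2,3)$.

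A plane of index $-2$ or $3$ would have pattern $19,1^9$ or $21,1^7,0^2$. The first gives $\sum y\equiv2$ or $8$, and the second gives $\sum y\equiv2,3,4,6,7$ or $8\pmod9$. So these indices do not occur. Lemma~\ref{window} with $(\alpha,\beta)=(-3,4)$ now excludes the levels $19$, $21$ and $30$. Thus a large solid has level at least $63$, and the planes with $-4\le h\le5$ are as follows:
\begin{itemize}
\item $h=1$, with one label $-4$ and nine labels $0$;
\item $h\in\{-1,2\}$, with pattern $1^{10}$;
\item $h\in\{-4,5\}$, with pattern $82,1^9$.
\end{itemize}
Lemma~\ref{window} then excludes the label $1$, using $(\alpha,\beta)=(-2,3)$, and the label $0$, using $(\alpha,\beta)=(-5,1)$. So every solid has positive level.

By Lemma~\ref{global},
\[
\E\,h(h-1)=\frac{-66429\delta^2+63999\delta+1352}{8281}<2.03,
\]
and \eqref{total} gives $J<7481=\theta_4+100$. Hence there is at most one large solid, and its level $j_0$ is at most $100$. Its planes have $j_0+9=9T(h)+1$, so $j_0=82$. Therefore every plane has index $-4$, $-1$, $2$ or $5$.

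Put $z=(2y-1)/9$. Then $z=\pm9$ on the large solid, if there is one, and $z=\pm1$ on all other solids. The sum of $z$ over the solids through a plane is $2h-4\equiv0\pmod3$. Since $3\nmid7381$, Lemma~\ref{ternary}(i) shows that the large solid exists. By Lemma~\ref{ternary}(ii), it contains a plane such that $z$ is constant on the other nine solids through that plane. Then $2h-4\in\{0,\pm18\}$. This is impossible, as $h\in\{-4,5\}$.

\medskip\noindent
(B) \emph{The case $d=0$.} A plane of index $h$ has $\sum j=9T(h)$ and $\sum y=9h$. By Lemma~\ref{trivial}, we may assume that some plane has level sum $9$, and we derive a contradiction. Such a plane has pattern $1^9,0$, and its solid of level $0$ has label $0$, because $9\mid\sum y$.

Fix a solid $\Sigma_1$ of level $1$. Each of its planes has level sum at least $9$, so $J\ge1+8\cdot820=6561$. By \eqref{total0}, $J=81b(81-b)/20$, and hence $36\le b\le45$. Since $10\mid T(b)$, either $b\in\{40,41\}$ and $J=6642$, or $b\in\{36,45\}$ and $J=6561$.

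\smallskip
Suppose that $b\in\{40,41\}$. The level sums of the planes of $\Sigma_1$ exceed $9$ by a total of $81$. The excess is $0$ for a plane in no large solid, and at least $18$ for any other plane. So large solids exist, they meet $\Sigma_1$ in at most four planes, and their levels sum to at most $81+4\cdot8=113$. In particular, there are at most nine of them, and the number $N_1$ of solids of level $1$ satisfies $6529\le N_1\le6642$.

Let $\Sigma_2$ be a large solid, of level $j_2$. At least $812$ of its planes lie in no other large solid. Possible level sums above $9$ differ by at least $18$, so all these planes lie in the same number $i$ of solids of level $1$. From $812i\le N_1\le820i+72$ we get $i=8$. Now $j_2+8=9T(h)$ gives $j_2\in\{19,82\}$. The congruence $9\mid\sum y$ requires $y(\Sigma_2)\equiv4$ or $5\pmod9$, which excludes $j_2=19$. So $j_2=82$, the solid $\Sigma_2$ is the only large one, and $N_1=6560$. Since $y(\Sigma_2)\equiv5\pmod9$, every solid of level $0$ has label $0$.

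Put $z=0$ on the solids of level $0$, and $z=(2y-1)/9$ on the others. A plane that lies in a solid of positive level has pattern $1^9,0$ or $82,1^8,0$. Its index is $-4$, $-1$, $2$ or $5$, and the sum of $z$ over its solids is $2h-1\equiv0\pmod3$. On any other plane this sum is $0$. But $z\not\equiv0\pmod3$ on exactly $6560$ solids, contrary to Lemma~\ref{ternary}(i).

\smallskip
Suppose that $b\in\{36,45\}$. Then every plane in a solid of level $1$ has pattern $1^9,0$. So there are $6561$ solids of level $1$, and the other $820$ solids have label $0$. If a plane lies in two of the latter, then all solids through it have label $0$. These $820$ solids therefore form a hyperplane of the dual space; that is, they are the solids through a point $P_0$.

For a solid with parameter $x$ and level $j$ we have $x^2=(2b+1)x-b^2-b+20j$. So \eqref{square} gives
\[
90\sum_{P\in\Sigma}w(P)^2=(90-2b)\,w(\Sigma)+b^2+b-20j.
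\]
Put $g=6w$ if $b=45$, and $g=6w-3/5$ if $b=36$. In both cases the last equation says that $\sum_{P\in\Sigma}(g(P)^2-1)$ is $8$ if $P_0\in\Sigma$, and is $0$ otherwise. The point--hyperplane incidence matrix is invertible, so $g(P_0)=\pm3$ and $g=\pm1$ elsewhere. The sum of $g$ on a line $L$ is $6f(L)$ if $b=45$, and $6f(L)-6$ if $b=36$. By Lemma~\ref{ternary}(ii), $g$ is constant on $L\setminus\{P_0\}$ for some line $L$ through $P_0$.

Every solid through $P_0$ contains exactly $90w(P_0)+b$ lines of $\cL$ through $P_0$. Invertibility of the incidence matrix in the quotient at $P_0$ shows that $f$ is constant on the lines through $P_0$. So $g$ has the same sum on all these lines, and hence $g$ is constant outside $P_0$. A line missing $P_0$ then has sum $\pm10$, which is not divisible by $3$. This contradiction completes the proof.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
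Let $q\le13$ be a prime power, let $n\ge5$, and let $2\le k\le n-2$. Then every Boolean degree one function on $J_q(n,k)$ is trivial. In particular, every Cameron--Liebler line class of $\PG(n-1,q)$ is trivial.
\end{thm}

\begin{proof}
For $q\le5$ this is proved in \cite{FI}. Let $7\le q\le13$. A duality of $\PG(V)$ maps $J_q(n,k)$ to $J_q(n,n-k)$, and it preserves both the Boolean degree one functions and the trivial ones. So we may assume that $k\le n/2$. If $n=5$, then $k=2$, and Propositions~\ref{q78}, \ref{q1113} and \ref{q9} apply. If $n\ge6$, then $k\le n-3$, and the result follows from Lemma~\ref{local} by induction on $n$.
\end{proof}

\section{Conclusion}

We have shown that the conjecture of Filmus and Ihringer holds for all $q\le13$. The restriction $n\ge5$ is necessary for each of the five new fields, since $\PG(3,q)$ has nontrivial line classes for every odd $q$ \cite{BD} and for $q=8$ \cite{FMRXZ}. By Lemma~\ref{local} and Theorem~\ref{main}, none of those classes is induced in a solid by a line class of $\PG(4,q)$ when $q\le13$.

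Lemmas~\ref{profile} and \ref{window} hold for every $q$, and they restrict a nontrivial class in $\PG(4,q)$ to finitely many explicit cases for each field. However, the variance of the index grows with $q$, and so does the number of patterns to be examined. The conjecture remains open for $q\ge16$, and a proof for all $q$ seems to need a further idea.

\begin{thebibliography}{99}
\small

\bibitem{BS} M. Bardoe, P. Sin, The permutation modules for $\mathrm{GL}(n+1,\F_q)$ acting on $\mathbb P^n(\F_q)$ and $\F_q^{n+1}$, J. London Math. Soc. (2) 61 (2000) 58--80.

\bibitem{BDD} A. Blokhuis, M. De Boeck, J. D'haeseleer, Cameron--Liebler sets of $k$-spaces in $\PG(n,q)$, Des. Codes Cryptogr. 87 (2019) 1839--1856.

\bibitem{BD} A. A. Bruen, K. Drudge, The construction of Cameron--Liebler line classes in $\PG(3,q)$, Finite Fields Appl. 5 (1999) 35--45.

\bibitem{CL} P. J. Cameron, R. A. Liebler, Tactical decompositions and orbits of projective groups, Linear Algebra Appl. 46 (1982) 91--102.

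\bibitem{DMS} J. De Beule, J. Mannaert, L. Storme, Cameron--Liebler $k$-sets in subspaces and non-existence conditions, Des. Codes Cryptogr. 90 (2022) 633--651.

\bibitem{Del} P. Delsarte, On cyclic codes that are invariant under the general linear group, IEEE Trans. Inform. Theory 16 (1970) 760--769.

\bibitem{Dr98} K. Drudge, Extremal sets in projective and polar spaces, Ph.D. thesis, University of Western Ontario, 1998.

\bibitem{Dr99} K. Drudge, On a conjecture of Cameron and Liebler, European J. Combin. 20 (1999) 263--269.

\bibitem{FMRXZ} T. Feng, K. Momihara, M. Rodgers, Q. Xiang, H. Zou, Cameron--Liebler line classes with parameter $x=\frac{(q+1)^2}{3}$, Adv. Math. 385 (2021) 107780.

\bibitem{Fil} Y. Filmus, Boolean degree one functions on the Grassmann scheme, arXiv:2606.23465.

\bibitem{FI} Y. Filmus, F. Ihringer, Boolean degree 1 functions on some classical association schemes, J. Combin. Theory Ser. A 162 (2019) 241--270.

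\bibitem{GMa} A. L. Gavrilyuk, I. Matkin, Cameron--Liebler line classes in $\PG(3,5)$, J. Combin. Des. 26 (2018) 563--580.

\bibitem{GMe} A. L. Gavrilyuk, K. Metsch, A modular equality for Cameron--Liebler line classes, J. Combin. Theory Ser. A 127 (2014) 224--242.

\bibitem{GMo} A. L. Gavrilyuk, I. Y. Mogilnykh, Cameron--Liebler line classes in $\PG(n,4)$, Des. Codes Cryptogr. 73 (2014) 969--982.

\bibitem{Ih} F. Ihringer, The classification of Boolean degree 1 functions in high-dimensional finite vector spaces, Proc. Amer. Math. Soc. 152 (2024) 5355--5365.

\bibitem{Mat} I. Matkin, Cameron--Liebler line classes in $\PG(n,5)$, Trudy Inst. Mat. Mekh. UrO RAN 24 (2018) 158--172.

\bibitem{Pen} T. Penttila, Cameron--Liebler line classes in $\PG(3,q)$, Geom. Dedicata 37 (1991) 245--252.

\bibitem{XYZ1} Q. Xiang, H. Yan, H. Zou, New infinite families of Cameron--Liebler line classes, arXiv:2612.46640.

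\bibitem{XYZ2} Q. Xiang, H. Yan, H. Zou, A quadratic lower bound for the parameters of Cameron--Liebler line classes, arXiv:2612.50390.

\end{thebibliography}

\end{document}
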